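\documentclass[prx,aps,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Least dissipation required for memory and time delay generated by non-reciprocal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear network of stochastic degrees of freedom is out of equilibrium unless its couplings and temperatures obey $a_{ij}\T_j=a_{ji}\T_i$. However, infinitely many networks generate the same memory for one observed variable, and they dissipate at different rates. We minimize the total entropy production over all of them, with no restriction on size, topology or temperatures. The minimum is attained by a network of the smallest possible size, which is unique up to a rotation of the hidden variables. In suitable variables it obeys the signed condition $a_{ij}\T_j=\pm a_{ji}\T_i$, with signs fixed by the memory kernel. Existence and uniqueness persist when the colored noise is prescribed as well. We then determine the cost of time-delayed feedback. Reproducing a delay $\tau$ up to a large frequency $\Omega$ requires, to leading order, an entropy production rate $k_\mathrm{B}\tau^2\Omega^3/[6\pi\ln(\Omega\tau)]$. The cost is twice as large if the controller may add only little noise. Both constants are attained by explicit networks.
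\end{abstract}

\maketitle

\section{Introduction}

A colloid in a feedback trap, a microswimmer and a cellular sensor have in common that one observed variable interacts with hidden ones through couplings that violate the action-reaction principle. Loos and Klapp~\cite{LK} studied the thermodynamics of such \textit{non-reciprocal} couplings in linear overdamped networks of $n+1$ degrees of freedom (d.o.f.). They showed that the steady state is out of equilibrium unless all couplings $a_{ij}$ and temperatures $\T_j$ satisfy
\begin{equation}\label{eq:DB}
a_{ij}\T_j=a_{ji}\T_i .
\end{equation}
They also showed that non-reciprocal couplings generate non-monotonic memory of the kind needed for time-delayed feedback. For a unidirectional ring that approximates a discrete delay, Loos, Hermann and Klapp~\cite{LHK} found an entropy production (EP) that grows quadratically with $n$.

These results refer to a given network. An observer of one variable, however, sees only a memory kernel and a colored noise, and these do not determine the network. As pointed out in~\cite{LK}, the meaning of the total EP is then doubtful, while detailed balance (DB) and the fluctuation-dissipation relation (FDR) only tell whether there is equilibrium or not. Similarly, the divergent EP of the ring could be a property of the delay or merely of the ring. We therefore ask how much dissipation \textit{every} network with a given memory must have.

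Several partial answers are known. Within the class of two-variable models, response and fluctuations together fix the EP, and for a negative kernel the response alone bounds it from below~\cite{Moueddene} (see also~\cite{Crisanti}). With a third variable, the FDR can hold although DB is broken~\cite{LK,Doerries}. For arbitrary size, the Harada--Sasa relation gives the heat flow of the observed variable~\cite{HaradaSasa}, and its fluctuations yield lower bounds on the total EP~\cite{Dechant,DiTerlizzi}. If the whole coupling matrix is known, the EP can be written in several exact forms~\cite{Godreche,Fyodorov,Chotibut} and splits into an oscillatory and a non-normal part~\cite{Nagayama}. The thermodynamics of Markovian embeddings of equilibrium baths has been worked out in~\cite{DechantKanazawa,Funo}. The idea of minimizing the EP over all hidden models compatible with the data has been pursued for jump processes~\cite{Skinner,Ehrich,Aznagulov}. To our knowledge, the least dissipative non-reciprocal network has not been identified, and the least cost of a delay is not known.

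Our first goal is to solve this minimization over all linear networks. The result turns~(\ref{eq:DB}) into a quantitative statement that does not depend on the representation. For any kernel, the cheapest network satisfies~(\ref{eq:DB}) up to signs, and equilibrium is the case where all signs are positive. Our second goal is to find the least cost of a delay, including the prefactor. We obtain a lower bound that holds for all networks, and a construction that attains it. The cost diverges with the bandwidth for every architecture, but more slowly than for the ring.

For the first goal we use tools from systems theory: Kalman's minimal realizations~\cite{Kalman}, signature-symmetric realizations~\cite{Willems}, and the convexity argument of Kempf and Ness~\cite{KempfNess}, which Helmke applied to balanced realizations~\cite{Helmke}. What we add is that the EP has the monotonicity and convexity that these tools require. For the second goal we derive a version of Carleman's resolvent inequality~\cite{Carleman} that is controlled by the EP alone, however many d.o.f. the network has.

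The paper is organized as follows. Section~\ref{sec:model} introduces the model, and Sec.~\ref{sec:EP} collects expressions for the EP. In Sec.~\ref{sec:least} we find the cheapest network and relate it to DB and the FDR. Section~\ref{sec:delay} treats the delay, and we conclude in Sec.~\ref{sec:concl}. The longer proofs are given in full in the Appendices.

\section{Model}\label{sec:model}

We consider the linear model of~\cite{LK},
\begin{equation}\label{eq:LE}
\gamma_j\dot X_j=\sum_{l=0}^n a_{jl}X_l+\xi_j,\qquad
\langle\xi_i(t)\xi_j(t')\rangle=2k_\mathrm{B}\T_j\gamma_j\delta_{ij}\delta(t-t'),
\end{equation}
with zero-mean Gaussian noises and $\gamma_j,\T_j>0$. All variables are even under time reversal. The variable $X_0$ is observed, and the number $n$ of hidden d.o.f. is finite but arbitrary. In terms of $x_j=\sqrt{\gamma_j/(k_\mathrm{B}\T_j)}\,X_j$,
\begin{equation}\label{eq:A}
\dot x=-Ax+\sqrt2\,\eta,\qquad
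A_{ij}=-\frac{a_{ij}\T_j}{\sqrt{\gamma_i\gamma_j\T_i\T_j}},\qquad
A=\begin{pmatrix}k&-c^T\\-b&B\end{pmatrix},
\end{equation}
where the $\eta_j$ are independent unit white noises and $k=A_{00}$. Condition~(\ref{eq:DB}) now reads $A=A^T$.

By a \textit{network} we mean a real matrix $A$ whose eigenvalues have positive real parts, so that a steady state exists. Each such matrix arises from~(\ref{eq:LE}) for any choice of temperatures, in particular for equal ones. We write $e_0$ for the unit vector along $x_0$. A \textit{hidden rotation} is a map $A\to OAO^T$ with $O$ orthogonal and $Oe_0=e_0$. The Euclidean, operator and Frobenius norms are denoted $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$, and $[z]_+=\max(z,0)$.

Eliminating the hidden d.o.f. gives, in the steady state,
\begin{equation}\label{eq:GLE}
\dot x_0(t)=-kx_0(t)+\int_0^\infty K(t')x_0(t-t')\,\dd t'+\nu(t)+\sqrt2\,\eta_0(t),
\end{equation}
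with the kernel $K(t)=c^Te^{-Bt}b$ and a Gaussian colored noise $\nu$. The Laplace transform of the kernel and the spectrum of the noise are
\begin{equation}\label{eq:KS}
\hat K(s)=c^T(s+B)^{-1}b,\qquad S_\nu(\omega)=2\,|(i\omega+B^T)^{-1}c|^2 .
\end{equation}
(If $B$ alone is unstable, we take these rational functions as the definitions.) In these units the thermal noise of $x_0$ has spectrum $2$. With $G(s)=(s+A)^{-1}$, the susceptibility and the power spectrum of $x_0$ are
\begin{equation}\label{eq:chi}
\chi(s)=G_{00}(s)=\frac1{s+k-\hat K(s)},\qquad
2\,|G(i\omega)^Te_0|^2=|\chi(i\omega)|^2\,[2+S_\nu(\omega)] .
\end{equation}
Prescribing $(k,K)$ is thus the same as prescribing the response function $R(t)=e_0^Te^{-At}e_0$. Prescribing $S_\nu$ in addition is the same as also prescribing $C(t)=\langle x_0(t)x_0(0)\rangle$.

We will use the following facts from realization theory~\cite{Kalman}. A realization $V^Te^{-At}U$ of a matrix-valued function has the smallest possible size if and only if the columns of the matrices $A^jU$ span the whole space and the columns of the matrices $(A^T)^jV$ do so too. Any two such \textit{minimal} realizations are related by $(A,U,V)\to(SAS^{-1},SU,S^{-T}V)$ with $S$ invertible. For a scalar function, the minimal size is the number of poles of its Laplace transform, counted with multiplicity.

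\section{Entropy production}\label{sec:EP}

The covariance matrix $\Sigma=2\int_0^\infty e^{-At}e^{-A^Tt}\dd t$ solves $A\Sigma+\Sigma A^T=2$. The mean heat flow into bath $j$ is given by the Stratonovich product
\begin{equation}\label{eq:heat}
\frac{\dot Q_j}{k_\mathrm{B}\T_j}=\langle-(Ax)_j\circ\dot x_j\rangle=(A\Sigma A^T)_{jj}-A_{jj}.
\end{equation}
The total EP, $\sigma=\dot S_\mathrm{tot}/k_\mathrm{B}$, is the sum over $j$. We set $M(t)=Ae^{-At}$. Since $2\int_0^\infty\tr M^2\,\dd t=\tr A$, we obtain
\begin{equation}\label{eq:sigma}
\sigma(A)=2\int_0^\infty\|M\|_F^2\,\dd t-\tr A=\int_0^\infty\|M-M^T\|_F^2\,\dd t .
\end{equation}
The last form shows that $\sigma=0$ exactly when $A=A^T$, which is~(\ref{eq:DB}). Also, $\sigma$ is invariant under orthogonal changes of basis and under $A\to A^T$.

The Fourier transform of $M$ is $1-i\omega G(i\omega)$. Suppose that $A$ is block triangular in some real orthonormal basis, with diagonal blocks $A_\mu$. Then the first form in~(\ref{eq:sigma}) and Parseval's identity give
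\begin{equation}\label{eq:blocks}
\sigma(A)=\sum_\mu\sigma(A_\mu)+\frac1\pi\int_{-\infty}^\infty\omega^2\|G_\mathrm{off}(i\omega)\|_F^2\,\dd\omega ,
\end{equation}
where $G_\mathrm{off}$ consists of the off-diagonal blocks of $G$. The integral vanishes only if $A$ is block diagonal.

The same computation works in a complex orthonormal (Schur) basis in which $A$ is triangular. Writing the eigenvalues as $\lambda_j=\Gamma_j-i\omega_j$, we find
\begin{equation}\label{eq:schur}
\sigma=\sum_j\frac{\omega_j^2}{\Gamma_j}+\frac1\pi\int_{-\infty}^\infty\omega^2h(\omega)^2\,\dd\omega,\qquad
h(\omega)^2=\|G(i\omega)\|_F^2-\sum_j\frac1{|i\omega+\lambda_j|^2}.
\end{equation}
Here $h$ is the Frobenius norm of the strictly triangular part of $G(i\omega)$, and it is even in $\omega$. Equation~(\ref{eq:schur}) is the decomposition of Nagayama, Kolchinsky and Ito~\cite{Nagayama}, with the non-normal part resolved in frequency.

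\section{Unavoidable non-equilibrium}\label{sec:least}

\subsection{The cheapest network}\label{sec:cheapest}

Let $(k,K)$ be generated by some network, and let $n_*$ be the number of poles of $\hat K$, with multiplicity. We define $\sigma_*$ as the infimum of the EP over all networks, of any size, with the same $(k,K)$. We will show the following.

\textit{The infimum is attained by a network with $n_*$ hidden d.o.f. Up to hidden rotations, it is the only network of that size which generates $(k,K)$ and satisfies}
\begin{equation}\label{eq:balance}
\int_0^\infty\big(MM^T-M^TM\big)_{ij}\,\dd t=0\qquad\textit{for all } i,j\geq1 .
\end{equation}
\textit{Every other minimizer consists, after a hidden rotation, of this network and a decoupled part in equilibrium.}

By~(\ref{eq:heat}), the diagonal part of~(\ref{eq:balance}) says that each hidden d.o.f. releases the same heat in the network $A$ as in the reversed network $A^T$.

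We first show that additional d.o.f. never help. The span of the vectors $A^je_0$ contains $e_0$ and is invariant under $A$. If it is a proper subspace, $A$ is block triangular after a hidden rotation, and the diagonal block containing $x_0$ is a network with the same $R(t)$. By~(\ref{eq:blocks}), dropping the rest does not raise the EP. It strictly lowers the EP unless the dropped block is decoupled and symmetric. The same holds for the span of the vectors $(A^T)^je_0$. Repeating these two steps, we arrive at a minimal realization of $R$. It has size $n_*+1$, the number of poles of $\chi$.

Let $A$ now be minimal. The other minimal networks are the matrices $SAS^{-1}$ with $Se_0=S^Te_0=e_0$. Keeping one column or one row in the Frobenius norm gives
\begin{equation}
\sigma(SAS^{-1})+\tr A\;\geq\;2\max\Big\{\int_0^\infty|SMe_0|^2\,\dd t,\ \int_0^\infty|S^{-T}M^Te_0|^2\,\dd t\Big\}.
\end{equation}
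By minimality, the vectors $M(t)e_0$ span the whole space, and so do the vectors $M(t)^Te_0$. A bound on the EP therefore bounds both $S$ and $S^{-1}$. The sublevel sets are compact, so the minimum is attained.

Next we use the polar decomposition $S=Oe^H$, where $O$ is a hidden rotation, $H=H^T$ and $He_0=0$. In an orthonormal eigenbasis of $H$, with eigenvalues $H_i$,
\begin{equation}\label{eq:convex}
\Phi(u):=\sigma(e^{uH}Ae^{-uH})=2\sum_{i,j}e^{2u(H_i-H_j)}\int_0^\infty M_{ij}^2\,\dd t-\tr A .
\end{equation}
This function is strictly convex unless $M_{ij}\equiv0$ whenever $H_i\neq H_j$. In that case $H$ commutes with $M(0)=A$. Then $HA^je_0=A^jHe_0=0$ for all $j$, and hence $H=0$.

Furthermore, $\Phi'(0)=4\int_0^\infty\tr[H(MM^T-M^TM)]\,\dd t$. Thus~(\ref{eq:balance}) says that $\Phi'(0)=0$ for all $H$, and every minimizer satisfies it. If both $A$ and $SAS^{-1}$ satisfy~(\ref{eq:balance}), then $\Phi'(0)=\Phi'(1)=0$. Strict convexity forces $H=0$, so the two networks differ by a hidden rotation. This completes the proof.

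\subsection{Signed detailed balance}\label{sec:signed}

Let $A$ be the cheapest network with $n_*$ hidden d.o.f. The reversed network $A^T$ has the same response and the same EP. By uniqueness, $A^T=JAJ^{-1}$ for an orthogonal $J$ with $Je_0=e_0$. Transposing this relation shows that $J^2$ commutes with $A$. Hence $J^2$ fixes all vectors $A^je_0$, so $J^2=1$. It follows that $J$ is symmetric, and a hidden rotation makes it diagonal, with entries $J_j=\pm1$. Returning to the original couplings, we have found that \textit{for every memory kernel, the least dissipative network can be chosen such that}
\begin{equation}\label{eq:signed}
a_{ij}\T_j=J_iJ_j\,a_{ji}\T_i,\qquad J_j=\pm1,\quad J_0=1 .
\end{equation}
At equal temperatures the network thus consists of two species. The couplings are reciprocal within each species and exactly anti-reciprocal between them. That realizations with this symmetry exist is classical~\cite{Willems}. The new statement is that the one of least dissipation is among them.

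The signs can be read off from the kernel. Let $J'$ be the hidden block of $J$, so that $c=J'b$ and $B^T=J'BJ'$. The derivatives of the kernel at zero are then
\begin{equation}
K^{(i+j)}(0)=[(-B)^ib]^T\,J'\,[(-B)^jb],\qquad 0\leq i,j<n_* .
\end{equation}
The vectors $(-B)^jb$ form a basis by minimality. By Sylvester's law of inertia, \textit{the number of d.o.f. with $J_j=-1$ equals the number of negative eigenvalues of the Hankel matrix $K^{(i+j)}(0)$.}

The cost $\sigma_*$ vanishes if and only if
\begin{equation}\label{eq:free}
K(t)=\sum_jw_je^{-\mu_jt}\qquad\text{with } w_j\geq0 \text{ and real }\mu_j .
\end{equation}
Indeed, if $\sigma_*=0$, the minimizer is symmetric, and diagonalizing $B$ gives~(\ref{eq:free}). Conversely, we may assume that the $\mu_j$ are distinct and the $w_j$ positive. Then $B=\mathrm{diag}(\mu_j)$ and $b_j=c_j=\sqrt{w_j}$ define a symmetric realization. It is minimal, and therefore stable. For any other kernel, the EP stays above a positive constant however large the network is made.

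The symmetry~(\ref{eq:signed}) also gives an explicit bound. Since $M^T=JMJ$, the last form in~(\ref{eq:sigma}) becomes $\sigma_*=(4/\pi)\int\omega^2\|G_{-+}(i\omega)\|_F^2\,\dd\omega$, where $G_{-+}$ is the block that connects the two species. The column of this block that belongs to $x_0$ is $\chi z_-$, where $z_\pm$ are the parts of $z=(i\omega+B)^{-1}b$ in the two species. The resolvent identity gives
\begin{equation}
\operatorname{Im}\hat K(i\omega)=-\omega z^\dagger J'z=\omega\,(|z_-|^2-|z_+|^2).
\end{equation}
Keeping only this column, we obtain
\begin{equation}\label{eq:explicit}
\sigma_*\geq\frac4\pi\int_{-\infty}^\infty|\chi(i\omega)|^2\,\big[\omega\operatorname{Im}\hat K(i\omega)\big]_+\,\dd\omega .
\end{equation}
If $-K$ has the form~(\ref{eq:free}), the Hankel matrix is negative definite, so $x_0$ is alone in its species. Nothing has then been dropped, and~(\ref{eq:explicit}) is an equality.

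\subsection{Prescribed noise and fluctuation-dissipation relation}\label{sec:noise}

So far the colored noise was free. Let $\sigma_{**}\geq\sigma_*$ be the infimum of the EP over all networks with the same $(k,K,S_\nu)$ as a given one. This number is a property of the non-Markovian equation~(\ref{eq:GLE}) alone. In Appendix~\ref{app:noise} we prove that \textit{$\sigma_{**}$ is attained by a network of the smallest size compatible with $(k,K,S_\nu)$, and that the minimizer of this size is unique up to hidden rotations.}

This tells us when an equation of the form~(\ref{eq:GLE}) can be realized without dissipation. In our units the FDR reads $R(t)=-\dot C(t)$ for $t>0$, or equivalently $S_\nu(\omega)=-2\operatorname{Im}\hat K(i\omega)/\omega$. We find that \textit{$\sigma_{**}=0$ if and only if the FDR holds and $K$ has the form~(\ref{eq:free}).}

To see this, suppose that $\sigma_{**}=0$. The minimizer is then symmetric, so~(\ref{eq:free}) holds, and $\Sigma=A^{-1}$ gives the FDR. Conversely,~(\ref{eq:free}) provides a symmetric network with the right $R$, and by the FDR it has the right $C$ as well.

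\subsection{Examples}

For $K(t)=-we^{-\mu t}$ with $w>0$, Eq.~(\ref{eq:explicit}) gives $\sigma_*=4w/(k+\mu)$. Unlike the response bound of~\cite{Moueddene}, this does not assume that there is only one hidden d.o.f. Further, a two-variable network with $a_{01}\neq0$ is itself the minimizer for its kernel and noise (see the end of Appendix~\ref{app:noise}). Its EP~\cite{Crisanti,LK} is therefore a lower bound for every larger network with the same equation~(\ref{eq:GLE}).

The controller of~\cite{LK} with $n=2$ has the kernel $K(t)=\kappa\mu^2te^{-\mu t}$. Its Hankel matrix has a negative determinant, so the cheapest network has one hidden d.o.f. of each species. For $k=\mu$ the kernel is generated by a unidirectional ring whose three links have the same strength $p=(\kappa\mu^2)^{1/3}$, and this ring is stable for $-2\mu<p<\mu$. Its matrix $A$ is normal, so~(\ref{eq:balance}) holds. Equation~(\ref{eq:schur}) then gives
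\begin{equation}
\sigma_*=\frac{3p^2}{2\mu+p}.
\end{equation}
Weak feedback of this type thus has a cost proportional to $|\kappa|^{2/3}$.

Finally, consider
\begin{equation}
A=\begin{pmatrix}k&0&-1\\-1&1&0\\-1&-2&1\end{pmatrix},\qquad k>3 .
\end{equation}
Here $K(t)=(1+2t)e^{-t}$ and $S_\nu=2/(1+\omega^2)+8/(1+\omega^2)^2$. The FDR holds, so $\dot Q_0=0$ by the Harada--Sasa relation. Yet $K$ is not of the form~(\ref{eq:free}), and no change of the hidden d.o.f. can remove the dissipation.

\section{The cost of time delay}\label{sec:delay}

We now turn to feedback with a discrete delay $\tau$ and a gain $\kappa\neq0$,
\begin{equation}\label{eq:DDE}
\dot x_0(t)=-kx_0(t)+\kappa\,x_0(t-\tau)+\sqrt2\,\eta_0(t).
\end{equation}
We assume that $k>0$ and that~(\ref{eq:DDE}) is stable, meaning that $s+k-\kappa e^{-s\tau}\neq0$ for $\operatorname{Re}s\geq0$. This holds, for example, if $|\kappa|<k$.

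No finite network generates~(\ref{eq:DDE}) exactly. We therefore fix a tolerance $0<\varepsilon<1$ and consider all networks with $A_{00}=k$ that reproduce the delay up to a frequency $\Omega$,
\begin{equation}\label{eq:band}
|\hat K(i\omega)-\kappa e^{-i\omega\tau}|\leq\varepsilon|\kappa|\qquad\text{for }|\omega|\leq\Omega .
\end{equation}
We call such a network \textit{quiet} if the noise it adds is at most a fraction $\varepsilon$ of the thermal noise,
\begin{equation}\label{eq:quiet}
S_\nu(\omega)\leq2\varepsilon\qquad\text{for }|\omega|\leq\Omega .
\end{equation}
Let $\sigma_\mathrm{delay}(\Omega)$ be the infimum of the EP under~(\ref{eq:band}), and $\sigma_\mathrm{quiet}(\Omega)$ the infimum under both conditions. \textit{For $\Omega\to\infty$ at fixed $k,\kappa,\tau,\varepsilon$,}
\begin{equation}\label{eq:main}
\sigma_\mathrm{delay}(\Omega)=[1+o(1)]\,\frac{\tau^2\Omega^3}{6\pi\ln(\Omega\tau)},\qquad
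\sigma_\mathrm{quiet}(\Omega)=[1+o(1)]\,\frac{\tau^2\Omega^3}{3\pi\ln(\Omega\tau)} .
\end{equation}
The lower bounds are proved in Appendix~\ref{app:lower}, and networks that attain them are constructed in Appendix~\ref{app:upper}. In these networks the hidden block $B$ is stable too, so~(\ref{eq:main}) also holds if the kernel is required to decay.

The leading term does not depend on the gain, the trap stiffness or the tolerance. Read in reverse,~(\ref{eq:main}) says that a large EP $\sigma$ buys at most the bandwidth $\Omega\tau\simeq[2\pi\sigma\tau\ln(\sigma\tau)]^{1/3}$. In particular, the EP diverges along every sequence of networks with $A_{00}=k$ whose kernels converge to the delay uniformly on bounded frequency intervals. The divergence found in~\cite{LHK} is therefore a property of the delay itself.

Its rate, however, is a property of the ring. The ring has $\hat K(s)=\kappa(1+s\tau/n)^{-n}$, and the modulus of this function at $s=i\Omega$ is compatible with~(\ref{eq:band}) only if $n$ is at least of order $(\Omega\tau)^2$. The quadratic growth in $n$ reported in~\cite{LHK} then amounts to an EP of order $\Omega^4$ or more. This exceeds the optimum by a factor of order $\Omega\tau\ln(\Omega\tau)$.

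The optimal construction explains the form of~(\ref{eq:main}). It stores the recent past of $x_0$ in pairs of anti-reciprocally coupled d.o.f. These rotate at frequencies $\omega_j$, spaced by about $2\pi/\tau$, and all decay at the same rate $\Gamma$. By~(\ref{eq:schur}) they cost
\begin{equation}
\sum_{|\omega_j|\leq\Omega}\frac{\omega_j^2}{\Gamma}\simeq\frac{\tau\Omega^3}{3\pi\Gamma}.
\end{equation}
It is thus cheaper to let the stored signal fade quickly and to compensate with an amplification $e^{\Gamma\tau}$. If the amplification is shared between input and output, it costs an amount of order $\Omega e^{\Gamma\tau}$, up to logarithms. This allows $\Gamma\tau$ to approach $2\ln(\Omega\tau)$. A quiet controller cannot amplify at the output, because that would amplify its own thermal noise. The cost of amplifying then rises to order $\Omega e^{2\Gamma\tau}$, which halves the admissible $\Gamma$ and doubles the EP.

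The lower bound does not follow from the eigenvalue term in~(\ref{eq:schur}) alone. Condition~(\ref{eq:band}) can be met by networks with a purely real spectrum, for which this term is zero (see the end of Appendix~\ref{app:upper}). Appendix~\ref{app:lower} shows that no combination of oscillation and non-normality does better than the damped rotating pairs.

\section{Conclusion}\label{sec:concl}

We have determined which part of the dissipation of a linear non-reciprocal network is forced by the memory it generates. For a given kernel, with or without prescribed noise, the least EP is attained by an essentially unique network of minimal size. When only the kernel is given, this network obeys the equilibrium condition of~\cite{LK} up to signs. For time-delayed feedback, the least EP grows as $\Omega^3/\ln\Omega$ with the bandwidth, and we have found the prefactor both for unconstrained and for quiet controllers.

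For a general kernel, $\sigma_*$ is given by the unique solution of~(\ref{eq:balance}), and we have closed expressions only in special cases. Equation~(\ref{eq:main}) is asymptotic, and we have not determined the corrections to it.

All results concern linear overdamped networks with even variables. Hidden d.o.f. with inertia or with nonlinear forces may store a signal more cheaply, and it would be interesting to know by how much. Another open problem is the cost of a delay when each d.o.f. may couple to only a few others, since our construction couples $x_0$ to all rotating pairs.

\appendix

\section{\uppercase{The cheapest network for prescribed kernel and noise}}\label{app:noise}

We write $\Sym Z=(Z+Z^T)/2$ and pass to variables with unit covariance,
\begin{equation}
L=\Sigma^{-1/2}A\Sigma^{1/2},\qquad v=\Sigma^{1/2}e_0,\qquad D=\Sym L=\Sigma^{-1}.
\end{equation}
Conversely, any pair $(L,v)$ with $D=\Sym L>0$ and $v^TDv=1$ defines a network $D^{-1/2}LD^{1/2}$ with observed direction $D^{1/2}v$. Orthogonally equivalent pairs correspond to networks that differ by a hidden rotation. For $t\geq0$ the data are
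\begin{equation}\label{eq:data}
C(t)=v^Te^{-Lt}v,\qquad 2R(t)+\dot C(t)=v^Te^{-Lt}L^Tv ,
\end{equation}
and they include the normalization $v^TDv=1$. Since $\Sym L^{-1}=L^{-1}DL^{-T}$, the EP is
\begin{equation}\label{eq:sigmaL}
\sigma=\tr(L^TD^{-1}L)-\tr L=\tr E^{-1}-\tr L,\qquad E=\Sym L^{-1}>0 .
\end{equation}
This expression is nonnegative for every $L$ with $\Sym L>0$, because it equals $\sigma(D^{-1/2}LD^{1/2})$.

\textit{Reduction.} Suppose that $L$ is block triangular in an orthonormal basis, with diagonal blocks $L_1$ and $L_2$. The diagonal blocks of $E$ are then $E_\mu=\Sym L_\mu^{-1}$. For a positive definite matrix, $\tr E^{-1}\geq\tr E_1^{-1}+\tr E_2^{-1}$ by the Schur complement formula. Hence compressing $L$ to a subspace that is invariant under $L$ or $L^T$ does not raise the EP.

We apply this to the span of all $(L^T)^jv$, and to the span of all $L^jv$ and $L^jL^Tv$. Each of these subspaces contains both $v$ and $L^Tv$. The compression $L_1$ therefore satisfies $L_1^Tv=L^Tv$, and it has the same data~(\ref{eq:data}). By iteration we reach a pair for which~(\ref{eq:data}) is a minimal realization, with $U=(v,L^Tv)$ and $V=v$. No network with these data can be smaller.

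\textit{Minimal pairs.} Any other minimal pair obeys $L'=SLS^{-1}$, $v'=Sv=S^{-T}v$ and $L'^Tv'=SL^Tv$. The first two relations also give $L'^Tv'=S^{-T}L^Tv$. Thus $S^TS$ fixes $v$ and $L^Tv$. Up to orthogonal equivalence, every minimal pair is therefore of the form $(L_H,v)$ with
\begin{equation}\label{eq:LH}
L_H=e^HLe^{-H},\qquad H=H^T,\qquad Hv=HL^Tv=0,\qquad\Sym L_H>0 .
\end{equation}
Conversely, each such pair has the data~(\ref{eq:data}). We call $H$ admissible if it satisfies~(\ref{eq:LH}).

\textit{Existence.} For admissible $H$ we have $\|e^{-L_Ht}\|\leq1$ for all $t\geq0$, so
\begin{equation}
|e^He^{-Lt}v|\leq|v|,\qquad|e^He^{-Lt}L^Tv|\leq|L^Tv|,\qquad|e^{-H}e^{-L^Tt}v|\leq|v| .
\end{equation}
By minimality, these inequalities bound both $e^H$ and $e^{-H}$. The admissible $H$ thus form a bounded open subset of a linear space. At its boundary $E$ becomes singular, and~(\ref{eq:sigmaL}) diverges. Hence the minimum is attained.

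\textit{Uniqueness.} Let $H\neq0$ be admissible. For some $\delta>0$, the bound $\|e^{zH}e^{-Lt}e^{-zH}\|\leq e^{-\delta t}$ holds on the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$. By Hadamard's three-lines theorem it holds between them. Differentiating at $t=0$ shows that $uH$ is admissible for $0\leq u\leq1$.

Let $E(u)$ and $E_-(u)$ be the symmetric and antisymmetric parts of $L_{uH}^{-1}$. Then $E'=[H,E_-]$ and $E''=[H,[H,E]]$. In an orthonormal eigenbasis of $E$, with eigenvalues $\epsilon_i>0$,
\begin{equation}
\frac{\dd^2}{\dd u^2}\tr E^{-1}=2\,\|E^{-1/2}E'E^{-1}\|_F^2+\sum_{i,j}H_{ij}^2\,(\epsilon_i-\epsilon_j)(\epsilon_j^{-2}-\epsilon_i^{-2}) .
\end{equation}
Both terms are nonnegative. If both vanished, $H$ would commute with $E_-$ and $E$, and hence with $L$ and $L^T$. Then $H(L^T)^jv=0$ for all $j$, which contradicts $H\neq0$. The EP is therefore strictly convex along the path, and $L$ and $L_H$ cannot both be minimizers.

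For $n=1$ and $a_{01}\neq0$, the vectors $v=\Sigma^{1/2}e_0$ and $L^Tv=\Sigma^{1/2}A^Te_0$ are linearly independent. The pair is then minimal, and~(\ref{eq:LH}) forces $H=0$. Such a network is its own minimizer.

\section{\uppercase{Lower bound on the cost of delay}}\label{app:lower}

We measure time in units of $\tau$. We set $\beta=2$ if only~(\ref{eq:band}) is imposed, and $\beta=1$ if~(\ref{eq:quiet}) is imposed as well. The claim is
\begin{equation}\label{eq:claim}
\sigma\geq[1-o(1)]\,\frac{\Omega^3}{3\pi\beta\ln\Omega}.
\end{equation}
We may assume that $\sigma\leq\Omega^3$, since otherwise there is nothing to prove. We fix $0<\delta<1$ and work on the interval $I=[\delta\Omega,\Omega]$, with $\Omega$ large. All error terms below are uniform in the network, and in particular in $n$.

The idea is to continue $\chi$ from $s=i\omega$ to $s=i\omega-y$, where $0<y\leq5\ln\Omega$. The delay forces the continuation either to grow or to have poles, and both possibilities are limited by the EP. We define
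\begin{equation}
f(s)=\Omega^{2-\beta}\Big[\chi(s)-\frac1{s+k}\Big]=\frac{\Omega^{2-\beta}\hat K(s)}{(s+k)\,[s+k-\hat K(s)]},\qquad U(\omega,y)=\ln|f(i\omega-y)| .
\end{equation}
On $I$ we have $f(i\omega)=-\Omega^{2-\beta}\omega^{-2}\hat K(i\omega)[1+O(1/\Omega)]$. By~(\ref{eq:band}), the ratio $\hat K(i\omega)/(\kappa e^{-i\omega})$ stays in the disc of radius $\varepsilon<1$ around $1$. Hence a continuous branch of $\theta(\omega)=-\arg f(i\omega)$ satisfies $\theta=\omega+O(1)$. Together with the Cauchy--Riemann equations, this gives on $I$
\begin{equation}\label{eq:boundary}
U(\omega,0)=-\beta\ln\Omega+O(1),\qquad\partial_yU(\omega,0)=\theta'(\omega),\qquad\theta(\omega)=\omega+O(1).
\end{equation}

\subsection{A resolvent inequality}

Let $\omega\in I$ and $G=G(i\omega)$. We call an eigenvalue \textit{near} $\omega$ if $|i\omega+\lambda_j|\leq\sqrt\Omega$. A near eigenvalue has $|\omega-\omega_j|\leq\sqrt\Omega$, so
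\begin{equation}\label{eq:near}
\omega_j>0,\qquad\omega^2\leq[1+o(1)]\,\omega_j^2 .
\end{equation}
In a Schur basis, the diagonal entries of $1-yG$ have the squared moduli
\begin{equation}
t_j=\Big|1-\frac y{i\omega+\lambda_j}\Big|^2=\frac{(\Gamma_j-y)^2+(\omega-\omega_j)^2}{\Gamma_j^2+(\omega-\omega_j)^2}.
\end{equation}
We leave out the finitely many points $(\omega,y)$ at which some $t_j$ vanishes.

Let $W$ be diagonal in this basis, with $W_{jj}=1$ for near eigenvalues and $W_{jj}=t_j^{-1/2}$ for the others. Then $\|W\|\leq(1-y/\sqrt\Omega)^{-1}=1+o(1)$. We introduce the function $\rho(t)=(t-1-\ln t)/2\geq0$ and the triangular matrix $Z=W(1-yG)$, with singular values $z_i$. Evaluating the Frobenius norm and the determinant of $Z$ from its entries gives
\begin{equation}
\sum_i\rho(z_i^2)=\frac{\|Z\|_F^2-(n+1)}2-\ln|\det Z|\leq\sum_{j\ \mathrm{near}}\rho(t_j)+\frac{\|W\|^2y^2h(\omega)^2}2 .
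\end{equation}
The other eigenvalues have dropped out, because their diagonal entries in $Z$ have modulus one. The smallest singular value obeys $-\ln z_{\min}\leq\frac12+\rho(z_{\min}^2)$, and $(1-yG)^{-1}=Z^{-1}W$. Therefore
\begin{equation}\label{eq:carleman}
\ln\|(1-yG)^{-1}\|\leq1+[1+o(1)]\,\frac{y^2h(\omega)^2}2+\sum_{j\ \mathrm{near}}\rho(t_j).
\end{equation}
Without the weights $W$, this argument gives Carleman's inequality~\cite{Carleman}. The weights remove the purely relaxing modes, which can be arbitrarily numerous at no cost.

\subsection{Integration over frequency}

Since $G(i\omega-y)=G\,(1-yG)^{-1}$, we have
\begin{equation}\label{eq:fN}
|f(i\omega-y)|\leq N(\omega)\max\{1,\|(1-yG)^{-1}\|\},\qquad N(\omega)=\Omega^{2-\beta}\big(|G^Te_0|+1/\omega\big).
\end{equation}
We claim that
\begin{equation}\label{eq:N}
\int_I\omega^2N^2\,\dd\omega=O(\Omega^3).
\end{equation}
For $\beta=1$, Eqs.~(\ref{eq:chi}),~(\ref{eq:band}) and~(\ref{eq:quiet}) give $|G^Te_0|=O(1/\Omega)$, so $N=O(1)$. For $\beta=2$, we split $G$ into its diagonal and strictly triangular parts and find
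\begin{equation}
|G^Te_0|^2\leq\|G\|^2\leq2h^2+\frac2\Omega+2\sum_{j\ \mathrm{near}}\frac1{|i\omega+\lambda_j|^2}.
\end{equation}
We multiply by $\omega^2$ and integrate, using~(\ref{eq:near}) and $\int_{-\infty}^\infty|i\omega+\lambda_j|^{-2}\dd\omega=\pi/\Gamma_j$. By~(\ref{eq:schur}) the result is $O(\sigma+\Omega^2)$, which proves~(\ref{eq:N}).

Next, the elementary integral $\int_{-\infty}^\infty\ln\frac{p^2+\omega^2}{q^2+\omega^2}\,\dd\omega=2\pi(|p|-|q|)$ gives
\begin{equation}\label{eq:rho}
\int_{-\infty}^\infty\rho(t_j)\,\dd\omega=\frac{\pi(y^2-2\Gamma_jy)}{2\Gamma_j}-\pi\big(|\Gamma_j-y|-\Gamma_j\big)=\frac{\pi y^2}{2\Gamma_j}-2\pi[y-\Gamma_j]_+ .
\end{equation}
Let $\varphi$ be any weight supported in $I$ with $0\leq\varphi\leq\omega^2$. We take the logarithm of~(\ref{eq:fN}), insert~(\ref{eq:carleman}), whose right side is nonnegative, and integrate against $\varphi$. The term $\ln N\leq N^2$ is controlled by~(\ref{eq:N}). For the terms $\rho(t_j)$ we use~(\ref{eq:near}) and then~(\ref{eq:rho}). This yields
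\begin{align}
\int\varphi\,U(\omega,y)\,\dd\omega+2\pi\sum_{\omega_j>0}\omega_j^2\,[y-\Gamma_j]_+
&\leq[1+o(1)]\,\frac{y^2}2\Big[\int_0^\infty\omega^2h^2\,\dd\omega+\pi\sum_{\omega_j>0}\frac{\omega_j^2}{\Gamma_j}\Big]+O(\Omega^3)\nonumber\\
&=[1+o(1)]\,\frac\pi4\,y^2\sigma+O(\Omega^3).\label{eq:upperU}
\end{align}
In the last step we used~(\ref{eq:schur}) and the symmetry of the spectrum under complex conjugation. The oscillatory and the non-normal part enter here in exactly the combination that forms the EP.

\subsection{Growth forced by the delay}

We fix a $C^2$ function $\Psi$ that vanishes outside $(\delta,1)$, satisfies $0<\Psi(u)\leq u^2$ inside, and is convex near both end points. There is then a constant $Q>0$ such that $\Psi''+Q^2\Psi\geq0$ everywhere. By the choice of $\delta$ and $\Psi$, the integral $m=\int\Psi\,\dd u$ can be made arbitrarily close to $1/3$.

We pick $Y\in[2\beta\ln\Omega,\,2\beta\ln\Omega+1]$ such that $f$ has no zero or pole on the line $\operatorname{Re}s=-Y$. With $q=Q/\Omega$, we define on the strip $0\leq y\leq Y$
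\begin{equation}
\psi(\omega)=\Omega^2\Psi(\omega/\Omega),\qquad g(y)=\frac{\sinh[q(Y-y)]}q,\qquad\phi(\omega,y)=\psi(\omega)g(y).
\end{equation}
Then $\phi\geq0$, $\Delta\phi=(\psi''+q^2\psi)\,g\geq0$, and $g(y)=(Y-y)[1+O(q^2Y^2)]$.

The Laplacian of $U$ consists of point masses $2\pi$ at the zeros of $f$ and $-2\pi$ at its poles. For $\omega>0$, the poles are among the points $(\omega_j,\Gamma_j)$, counted with multiplicity. We apply Green's identity to $U$ and $\phi$ on the strip and discard the contribution of the zeros, which has a definite sign. This gives
\begin{align}
&g(0)\int\psi\,\partial_yU(\omega,0)\,\dd\omega+\cosh(qY)\int\psi\,U(\omega,0)\,\dd\omega\nonumber\\
&\qquad\leq\int\psi\,U(\omega,Y)\,\dd\omega+2\pi\sum_{\Gamma_j<Y}\psi(\omega_j)g(\Gamma_j)+\iint U\Delta\phi\;\dd\omega\,\dd y .\label{eq:green}
\end{align}

Consider first the left side. By~(\ref{eq:boundary}) and an integration by parts, $\int\psi\,\theta'\dd\omega=m\Omega^3+O(\Omega^2)$. The left side therefore equals $m\Omega^3(Y-\beta\ln\Omega)+O(\Omega^3)$.

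On the right side, we use $\psi(\omega_j)\leq\omega_j^2$ and replace $g(\Gamma_j)$ by $Y-\Gamma_j$. Since $[Y-\Gamma_j]_+\leq Y^2/\Gamma_j$, the error of the replacement is $O(q^2Y^4\sigma)=o(\Omega^3)$. The first two terms are then bounded by~(\ref{eq:upperU}) with $\varphi=\psi$ and $y=Y$.

For the last term, note that $\psi''+q^2\psi$ is nonnegative, supported in $I$, and bounded independently of $\Omega$. It is thus $O(\Omega^{-2})$ times an admissible weight $\varphi$. Applying~(\ref{eq:upperU}) at each $y$ bounds this term from above by $O\big(\Omega^{-2}Y^2(Y^2\sigma+\Omega^3)\big)=o(\Omega^3)$.

Altogether,
\begin{equation}
m\Omega^3(Y-\beta\ln\Omega)\leq[1+o(1)]\,\frac\pi4Y^2\sigma+O(\Omega^3).
\end{equation}
With $Y=2\beta\ln\Omega+O(1)$ this reads $\sigma\geq[1-o(1)]\,m\Omega^3/(\pi\beta\ln\Omega)$. Letting first $\Omega\to\infty$ and then $m\to1/3$ proves~(\ref{eq:claim}).

\section{\uppercase{Networks that attain the bound}}\label{app:upper}

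We keep $\tau=1$ and the meaning of $\beta$. The construction combines two ideas from engineering. One is an internal copy of the controlled system, as in the Smith predictor~\cite{Smith}. The other is a bank of resonators, as in frequency-sampling filters~\cite{Rabiner}.

\subsection{Architecture}

Let $F(s)=c'^T(s+B')^{-1}b'$ be a real filter, where the eigenvalues of $B'$ have positive real parts, and let $0<\vartheta<\pi/2$. We consider the network
\begin{equation}\label{eq:arch}
\dot x_0=-kx_0+c'^Tz,\qquad\dot x_1=-kx_1+\cot\vartheta\;c'^Tz,\qquad\dot z=-B'z+b'(x_0-x_1\tan\vartheta),
\end{equation}
with an independent noise $\sqrt2\,\eta_j$ added to each component. We set $\mathcal D(s)=1+F(s)/(s+k)$. Eliminating $x_1$ and $z$ gives
\begin{equation}\label{eq:KF}
\hat K=\frac F{\mathcal D},\qquad
S_\nu(\omega)=\frac2{|\mathcal D(i\omega)|^2}\Big[\,|(i\omega+B'^T)^{-1}c'|^2+\tan^2\vartheta\,\frac{|F(i\omega)|^2}{\omega^2+k^2}\Big],
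\end{equation}
and the hidden block has $\det(s+B)=(s+k)\det(s+B')\,\mathcal D(s)$.

We now rotate to $x_\mathrm{in}=x_0\cos\vartheta-x_1\sin\vartheta$ and $x_\mathrm{out}=x_0\sin\vartheta+x_1\cos\vartheta$. In these variables the drift in~(\ref{eq:arch}) is a cascade,
\begin{equation}
\dot x_\mathrm{in}=-kx_\mathrm{in},\qquad\dot z=-B'z+\frac{b'x_\mathrm{in}}{\cos\vartheta},\qquad\dot x_\mathrm{out}=-kx_\mathrm{out}+\frac{c'^Tz}{\sin\vartheta}.
\end{equation}
The network is therefore stable, and~(\ref{eq:blocks}) yields
\begin{equation}\label{eq:cost}
\sigma\leq\sigma(B')+\frac1{\pi\sin^2\vartheta\cos^2\vartheta}\int_{-\infty}^\infty\Big[\,|(i\omega+B')^{-1}b'|^2+|(i\omega+B'^T)^{-1}c'|^2+\frac{|F(i\omega)|^2}{\omega^2+k^2}\Big]\dd\omega .
\end{equation}

The exact delay $\hat K=\kappa e^{-s}$ corresponds to
\begin{equation}\label{eq:Fstar}
F_*(s)=\kappa e^{-s}+\frac{\kappa^2e^{-2s}}{s+k-\kappa e^{-s}},\qquad\mathcal D_*(s)=\frac{s+k}{s+k-\kappa e^{-s}},
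\end{equation}
and $|\mathcal D_*|\geq k/(k+|\kappa|)$ for $\operatorname{Re}s\geq0$. We take $B'=B_0\oplus B_1$, with $b'=(b_0,b_1)$ and $c'=(c_0,c_1)$, so that $F=F_0+F_1$. The part $F_1$ will approximate the first term of $F_*$, and $F_0$ the second.

\subsection{The filter}

By the stability of~(\ref{eq:DDE}), the second term of $F_*$ is analytic for $\operatorname{Re}s\geq0$ and vanishes at infinity. As a function of $(s-1)/(s+1)$, it is analytic in the unit disc, continuous on the closed disc, and has real Taylor coefficients. By Fej\'er's theorem it is a uniform limit of real polynomials in this variable. Subtracting constants, we may take these polynomials to vanish at $s=\infty$. For any $\zeta>0$ we thus obtain a stable real filter $F_0$ that approximates the second term within $\zeta$. It does not depend on $\Omega$.

For $F_1$ we fix $0<\alpha<1$ and set
\begin{equation}
P=1+\alpha,\qquad\omega_j=\frac{2\pi j}P,\qquad\Gamma=(\beta-\alpha)\ln\Omega .
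\end{equation}
Let $\Pi$ be a smooth even function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-P,P)$. The pulse $p(t)=\int\Pi(\omega/\Omega)e^{i\omega t}\dd\omega/(2\pi)$ obeys $|p(t)|\leq C_l\,\Omega\,(1+\Omega|t|)^{-l}$ for every $l$. We let $F_1$ be the filter whose impulse response, for $t\geq0$, is
\begin{equation}\label{eq:bank}
\frac\kappa P\,e^{-\Gamma(t-1)}\sum_{j\in\mathbb Z}\Pi(\omega_j/\Omega)\,e^{i\omega_j(t-1)}=\kappa\,e^{-\Gamma(t-1)}\sum_{r\in\mathbb Z}p(t-1-rP).
\end{equation}
The two sides are equal by Poisson summation.

We claim that~(\ref{eq:bank}), extended by zero to $t<0$, differs from $\kappa p(t-1)$ by $o(1)$ in $L^1(\mathbb R)$. To see this, we split $p$ into a core, where $|t|\leq\Omega^{-1/2}$, and a tail. The core has $L^1$ norm $O(1)$, while the norm of the tail decays faster than any power of $\Omega$. All tails together contribute to~(\ref{eq:bank}) at most this norm times $|\kappa|e^\Gamma/(1-e^{-\Gamma P})=O(\Omega^2)$, which is negligible. The cores with $r<0$ lie in $t<0$ once $\Omega^{-1/2}<\alpha$. Those with $r>0$ contribute $O(e^{-\Gamma P})$. On the core with $r=0$, the exponential factor is $1+O(\Gamma\Omega^{-1/2})$. This proves the claim, and hence, uniformly in $\omega$,
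\begin{equation}\label{eq:F1}
F_1(i\omega)=\kappa\,\Pi(\omega/\Omega)\,e^{-i\omega}+o(1).
\end{equation}

We realize the left side of~(\ref{eq:bank}) by a block-diagonal matrix $B_1$. It has a scalar block $\Gamma$ for $j=0$, and a block
$\big(\begin{smallmatrix}\Gamma&-\omega_j\\ \omega_j&\Gamma\end{smallmatrix}\big)$
for each $0<\omega_j<P\Omega$. Each block has to produce a damped cosine of amplitude at most $2|\kappa|e^\Gamma=2|\kappa|\Omega^{\beta-\alpha}$. We give its output vector the length $\Omega^{\beta-1-\alpha/2}$. Its input vector then has length at most $2|\kappa|\Omega^{1-\alpha/2}$, and the angle between the two vectors sets the phase. There are $O(\Omega)$ blocks, so
\begin{equation}\label{eq:bc}
|b_1|^2+|c_1|^2=O(\Omega^{3-\alpha}).
\end{equation}

\subsection{Accuracy, noise and cost}

For large $\Omega$, Eq.~(\ref{eq:F1}) gives $|F-F_*|\leq2\zeta$ for $|\omega|\leq\Omega$. On the whole imaginary axis, $F$ and $F_*$ are bounded independently of $\Omega$. Hence $|\mathcal D-\mathcal D_*|\leq2\zeta/k$ on the axis for large $\Omega$. By the maximum principle, this bound holds for all $\operatorname{Re}s\geq0$. For small $\zeta$ it follows that $|\mathcal D|\geq k/[2(k+|\kappa|)]$ there, so the hidden block is stable. Moreover,
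\begin{equation}
\hat K-\kappa e^{-s}=\frac{F-F_*}{\mathcal D\,\mathcal D_*}
\end{equation}
is $O(\zeta)$ for $|\omega|\leq\Omega$. We fix $\zeta$ so small that~(\ref{eq:band}) holds.

For $\beta=1$ we must also check~(\ref{eq:quiet}). The blocks of $B_1$ contribute to the bracket in~(\ref{eq:KF}) at most
\begin{equation}
\Omega^{-\alpha}\sum_{j\in\mathbb Z}\frac1{\Gamma^2+(\omega-\omega_j)^2},
\end{equation}
which tends to zero uniformly in $\omega$. The contribution of $B_0$ is made as small as we like by shrinking $c_0$ and enlarging $b_0$ by the same factor, which leaves $F_0$ unchanged. The last term in the bracket is made small by the choice of $\vartheta$. Neither choice depends on $\Omega$, and~(\ref{eq:quiet}) follows for large $\Omega$.

It remains to evaluate~(\ref{eq:cost}). The terms involving $B_0$ and $|F|^2$ are $O(1)$. Since $B_1-\Gamma$ is antisymmetric, the two integrals involving $B_1$ add up to $\pi(|b_1|^2+|c_1|^2)/\Gamma$, which is $O(\Omega^{3-\alpha})$ by~(\ref{eq:bc}). Finally, $B_1$ is normal, so~(\ref{eq:schur}) gives
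\begin{equation}
\sigma(B_1)=\sum_{|\omega_j|<P\Omega}\frac{\omega_j^2}\Gamma=[1+o(1)]\,\frac{(1+\alpha)^4\,\Omega^3}{3\pi(\beta-\alpha)\ln\Omega}.
\end{equation}
Letting first $\Omega\to\infty$ and then $\alpha\to0$ gives an upper bound that matches~(\ref{eq:claim}). Restoring $\tau$, we obtain~(\ref{eq:main}).

At fixed $\Omega$, the filter $F_1$ can itself be approximated uniformly by polynomials in $(s-1)/(s+1)$. This yields networks that satisfy~(\ref{eq:band}) and have only the real eigenvalues $k$ and $1$, as stated in Sec.~\ref{sec:delay}.

\end{document}
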